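# A short proof of the Frieze–Tkocz theorem on random spanning trees with a cost constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frieze and Tkocz found the asymptotic minimum weight of a spanning tree of $K_n$ under a budget, when edge weights and costs are independent copies of $U^\gamma$. We give a short, self-contained proof of both of their main theorems. The key observation is that the limiting Lagrangian is differentiable, so an ordinary minimum spanning tree for a suitable fixed multiplier is already feasible and nearly optimal. The proof uses no rounding theorem, no exponential concentration inequality and no estimate uniform in the multiplier. It also removes the logarithmic restrictions on the budget and extends to several budgets.

## 1. Introduction

Fix $\gamma>0$ and let $U$ be uniform on $[0,1]$. Give each edge $e$ of $K_n$ a weight $W_e$ and a cost $C_e$, all independent copies of $U^\gamma$. For a spanning tree $T$, write $W(T)$ and $C(T)$ for its total weight and cost. Given a budget $c_0=c_0(n)$, let

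$$W^*=\min\{W(T): C(T)\le c_0\},$$

with $W^*=\infty$ if no tree is feasible.

Limits of random variables are in probability. We write $X_n\approx y_n$ if $X_n/y_n\to1$, or equivalently if $X_n=(1+o(1))y_n$ with high probability (w.h.p.). We write $x_n\ll y_n$ if $x_n/y_n\to0$. Define

$$\rho(x)=\sum_{k\ge1}\frac{k^{k-2}}{k!}x^{k-1}e^{-kx},\qquad 
f(\beta)=\sqrt\beta\int_0^\beta\frac{\rho(x)}{\sqrt x}\,dx+\int_\beta^\infty\rho(x)\,dx,$$

$$C_\gamma=\frac\gamma2\,\frac{\Gamma(2/\gamma+1)^{\gamma/2}}{\Gamma(1/\gamma+1)^\gamma}\sum_{k\ge1}\frac{\Gamma(k+\gamma/2-1)}{k^{\gamma/2+1}\,k!}.$$

These are the $f$ and $C_\gamma$ of [7], where $C_1$ is also called $c_1$.

**Theorem 1.**

1. *If $\gamma>0$ and $n^{1-\gamma}\ll c_0\ll n$, then*
$$W^*\approx\frac{C_\gamma^2\,n^{2-\gamma}}{4c_0}.$$

2. *Let $\gamma=1$ and $c_0/n\to\alpha\in(0,\infty)$. If $\alpha>1/2$, then $W^*\approx\zeta(3)$. If $\alpha\le1/2$, then $f'(\beta)=2\alpha$ has a unique solution $\beta^*\ge0$, and*
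$$W^*\approx f(\beta^*)-2\alpha\beta^*.$$

3. *Let $\gamma=1$ and $c_0\to\alpha\in[0,\infty)$. If $\alpha<\zeta(3)$, then w.h.p. no tree is feasible. If $\alpha>\zeta(3)$, then $f(\beta)-\beta f'(\beta)=\alpha$ has a unique solution $\beta^*>0$, and*
$$W^*\approx\frac{f(\beta^*)-\alpha}{2\beta^*}\,n.$$

### Previous work

For $\gamma=1$ and no budget, the limit $\zeta(3)$ is due to Frieze [5]. Frieze and Tkocz [7, Theorems 1 and 2] proved parts 2 and 3, with $c_0=\alpha n$ and $c_0=\alpha$ respectively. They proved part 1 in the ranges

$$C_1\sqrt{500\log n}\le c_0\le \frac{C_1n}{\sqrt{8000\log n}}\qquad(\gamma=1),$$

$$n^{1-\gamma}\log^{\gamma/2}n\ll c_0\ll\frac{n}{\log^{\gamma/2}n}\qquad(\gamma<1).$$

Theorem 1 therefore contains both of their theorems.

To my knowledge, theirs is the only previous proof. It estimates the Lagrangian dual uniformly in the multiplier, maximises it, and then closes the duality gap with a theorem of Goemans and Ravi [9]. Bennett, Frieze and Pegden [2] recently treated a colour constraint by the same plan, using Talagrand's inequality, a grid of multipliers and matroid intersection. For several budgets, Frieze and Tkocz [8] gave an asymptotically optimal algorithm based on the spanning tree polytope, and left the asymptotic value open.

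### What is new

The main contribution is a simpler proof. We keep the Lagrangian of [7], but we read off the cost of its minimiser from the slope of its limit (Lemma 2). This needs only a weak law of large numbers at each fixed multiplier, which shortens every other step.

| Step | In [7] | Here |
|---|---|---|
| Finding a feasible tree | Goemans–Ravi theorem, bounds on the largest edge, a reduced budget | The Lagrangian minimiser itself |
| Optimising the multiplier | Union bound over $n^5$ values | Fixed multipliers |
| Concentration | Truncation and a logarithmic Sobolev inequality | Variance of the number of components |
| Evaluating the Lagrangian | Uniform estimates in three ranges, then a separate treatment of $\gamma<1$ | One dominated convergence argument |
| Monotonicity of $f'$ | An appendix with numerical checks | The identity $f'(\beta)=\int_0^1\rho(\beta u^2)\,du$ |

The wider range in part 1 comes at no extra cost. It closes the gaps between the three cases, which are noted in the conclusion of [7]. Section 5, which is not needed for Theorem 1, finds the asymptotic value with several budgets.

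The tools are classical. Lemma 2 combines Everett's use of Lagrangian minimisers [4] with the convergence of slopes of concave functions, known in statistical mechanics as Griffiths' lemma (see [11, §§24–25]). The limit in Lemma 3 goes back to Erdős and Rényi [3]. The integral formula in Lemma 4 is that of Avram and Bertsimas [1] and Janson [10], and is also used in [7]. We prove all of these in the form needed. The only combinatorial facts assumed are Cayley's formula and the correctness of Kruskal's algorithm.

## 2. Removing the constraint

This step uses no property of trees.

**Lemma 2.** *For each $n$, let $w$ and $c$ be random nonnegative functions on a finite nonempty set. Let $\alpha_n\to\alpha$, and put*

$$L_n(s)=\min_T\,\bigl(w(T)+s\,c(T)\bigr),\qquad w^*=\min\{w(T):c(T)\le\alpha_n\}.$$

*Suppose that $L_n(s)\to\ell(s)$ for each $s>0$, where $\ell$ is deterministic and continuously differentiable on $(0,\infty)$. If $\ell'(s)<\alpha$ for some $s$, then*

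$$w^*\to M:=\sup_{s>0}\,\bigl(\ell(s)-\alpha s\bigr).$$

*Proof.* Every feasible $T$ satisfies $w(T)\ge L_n(s)-\alpha_ns$. Hence, for each constant $M'<M$, we have $w^*>M'$ w.h.p.

For the upper bound, let $T_s$ attain $L_n(s)$. For $0<\varepsilon<s$, using $T_s$ as a candidate at $s\pm\varepsilon$ gives $L_n(s\pm\varepsilon)\le L_n(s)\pm\varepsilon c(T_s)$. That is,

$$\frac{L_n(s+\varepsilon)-L_n(s)}{\varepsilon}\le c(T_s)\le\frac{L_n(s)-L_n(s-\varepsilon)}{\varepsilon}.\tag{1}$$

Letting $n\to\infty$ and then $\varepsilon\to0$, we obtain

$$c(T_s)\to\ell'(s),\qquad w(T_s)\to\ell(s)-s\ell'(s).$$

In particular $\ell'\ge0$. Let $S=\{s>0:\ell'(s)<\alpha\}$. For each fixed $s\in S$, the minimiser $T_s$ is feasible w.h.p. Together with the lower bound, this shows that $M<\infty$. The limit of $w(T_s)$ satisfies

$$\ell(s)-s\ell'(s)\le M+s\bigl(\alpha-\ell'(s)\bigr).$$

The last term tends to $0$ as $s$ tends to $\sigma=\inf S$ within $S$. Indeed, if $\sigma>0$ then $\ell'(\sigma)=\alpha$ by continuity, and if $\sigma=0$ the term is at most $s\alpha$. So for each $\delta>0$ we have $w^*\le M+\delta$ w.h.p. ∎

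## 3. The unconstrained problem

**Lemma 3.** *Let $\kappa$ be the number of components of $G(n,p)$, and let $Y=(\kappa-1)/n$.*

*(a) If $np\to x\in[0,\infty)$, then $\mathbb E|Y-\rho(x)|\to0$.*

*(b) For all $n$ and $p$, we have $\mathbb EY\le e^{5-np/2}$.*

*(c) The function $\rho$ is continuous and nonincreasing on $[0,\infty)$, with $\rho(x)\le e^{5-x/2}$. Also $\rho(x)<\rho(0)=1$ for $x>0$.*

*Proof.* (a) Let $N$ be the order of the component containing vertex $1$. By symmetry, $\mathbb E\kappa/n=\mathbb E(1/N)$. For fixed $k$, Cayley's formula gives

$$\mathbb P(N=k)=\binom{n-1}{k-1}\bigl(k^{k-2}p^{k-1}+O(p^k)\bigr)(1-p)^{k(n-k)}\to\pi_k(x):=\frac{k^{k-1}}{k!}x^{k-1}e^{-kx}.$$

It follows that $\sum_k\pi_k(x)\le1$. The terms with $k>m$ therefore contribute at most $1/m$ to each of $\mathbb E(1/N)$ and $\rho(x)=\sum_k\pi_k(x)/k$. Hence $\mathbb EY\to\rho(x)$.

Now reveal the edges one at a time. Changing one edge changes $\kappa$ by at most $1$. So, given the past, the next increment of the Doob martingale of $\kappa$ takes two values at most $1$ apart, with probabilities $p$ and $1-p$. Its variance is at most $p$. Summing gives $\operatorname{Var}\kappa\le n^2p$, so $\operatorname{Var}Y\le p\to0$.

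(b) Put $x=np$. For $x\le10$, use $Y\le1$. Let $x>10$, so that $xe^{1-x/2}<1/2$. At most one component has more than $n/2$ vertices, and every component has a spanning tree and no edge leaving it. Using $k^k/k!\le e^k$, we get

$$\mathbb EY\le\frac1n\sum_{k\le n/2}\binom nk k^{k-2}p^{k-1}e^{-pkn/2}\le e^{1-x/2}\sum_{k\ge1}\bigl(xe^{1-x/2}\bigr)^{k-1}\le2e^{1-x/2}.$$

(c) The tail bound $1/m$ above shows that the series for $\rho$ converges uniformly, so $\rho$ is continuous. Since $\mathbb EY$ is nonincreasing in $p$, monotonicity and the exponential bound follow from (a) and (b). Finally, $\rho(0)=1$ and

$$\rho(x)\le\pi_1(x)+\frac{1-\pi_1(x)}2=\frac{1+e^{-x}}2.\qquad ∎$$

All three parts of Theorem 1 use the same normalisation. Put $d=1/\gamma$, so that $\mathbb P(W_e\le u)=\min(1,u)^d$ for $u\ge0$. Given scales $a=a_n$ and $b=b_n$ in $(0,1]$ with $ab=n^{-\gamma}$, set

$$w(T)=\frac{W(T)}{na},\qquad c(T)=\frac{C(T)}{nb},\qquad L_n(s)=\min_T\,\bigl(w(T)+s\,c(T)\bigr).$$

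Thus $nL_n(s)$ is the length of a minimum spanning tree for the independent edge lengths

$$Z_e=W_e/a+sC_e/b.$$

**Lemma 4.** *Fix $s\ge0$. If $n\,\mathbb P(Z_e\le t)\to h(t)<\infty$ for each $t>0$, then*

$$L_n(s)\to\int_0^\infty\rho(h(t))\,dt<\infty.$$

*Proof.* The edges with $Z_e\le t$ form a copy $G_t$ of $G(n,p_t)$, where $p_t=\mathbb P(Z_e\le t)$. Let $Y_t=(\kappa(G_t)-1)/n$. Kruskal's algorithm selects exactly $\kappa(G_t)-1$ edges longer than $t$, so

$$L_n(s)=\int_0^\infty Y_t\,dt.$$

Put $\tau=t/(1+s)$. If $\tau\ge1$, then, since $a,b\le1$,

$$p_t\ge\mathbb P(W_e\le a\tau)\,\mathbb P(C_e\le b\tau)\ge\min(1,ab\tau)^d=\min(1,\tau^d/n).\tag{2}$$

So either $p_t=1$, in which case $Y_t=0$ almost surely, or $np_t\ge\tau^d$. By Lemma 3(b),

$$\mathbb EY_t\le e^{5-\tau^d/2}.$$

This bound holds trivially for $\tau<1$ as well. It is integrable in $t$ and independent of $n$, and it also bounds the limit $\rho(h(t))$ of $\mathbb EY_t$. Lemma 3(a) and dominated convergence now give

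$$\mathbb E\left|L_n(s)-\int_0^\infty\rho(h(t))\,dt\right|\le\int_0^\infty\mathbb E\bigl|Y_t-\rho(h(t))\bigr|\,dt\to0.\qquad ∎$$

## 4. Proof of Theorem 1

Termwise integration gives, for $q>0$,

$$\int_0^\infty x^{q-1}\rho(x)\,dx=\sum_{k\ge1}\frac{\Gamma(k+q-1)}{k^{q+1}\,k!}.\tag{3}$$

Both sides are finite by Lemma 3(c). Taking $q=1$ shows that $f(0)=\zeta(3)$.

### Part 1

Take $a=n^{1-\gamma}/c_0$ and $b=c_0/n$. The hypothesis says exactly that $a,b\to0$, and the constraint becomes $c(T)\le1$.

The pair $(W_e/a,\,C_e/b)$ has density $n^{-1}d^2(uv)^{d-1}$ on $[0,1/a]\times[0,1/b]$. For fixed $s,t>0$, this rectangle eventually contains the triangle $\{u,v\ge0:u+sv\le t\}$. The beta integral then gives

$$h(t)=\iint_{u+sv\le t}d^2(uv)^{d-1}\,du\,dv=K\,t^{2d}s^{-d},\qquad K=\frac{\Gamma(d+1)^2}{\Gamma(2d+1)}.$$

In Lemma 4, substitute $x=h(t)$, that is, $t=\sqrt s\,(x/K)^{\gamma/2}$. By (3),

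$$L_n(s)\to\sqrt s\cdot\frac\gamma2K^{-\gamma/2}\int_0^\infty x^{\gamma/2-1}\rho(x)\,dx=C_\gamma\sqrt s.$$

Lemma 2 with $\alpha=1$ yields

$$\frac{W^*}{na}\to\sup_{s>0}\,\bigl(C_\gamma\sqrt s-s\bigr)=\frac{C_\gamma^2}{4}.$$

Since $na=n^{2-\gamma}/c_0$, this proves part 1.

### The equations for $\beta^*$

When we differentiate $f$, the two boundary terms cancel. Substituting $x=\beta u^2$ gives

$$f'(\beta)=\frac1{2\sqrt\beta}\int_0^\beta\frac{\rho(x)}{\sqrt x}\,dx=\int_0^1\rho(\beta u^2)\,du.$$

By continuity, the last expression also gives the right derivative at $0$. By Lemma 3(c), $f'$ is continuous, positive and nonincreasing, with $f'(0)=1$ and $f'(\infty)=0$.

In fact $f'$ is strictly decreasing. Otherwise $f'(\theta\beta)=f'(\beta)$ for some $\beta>0$ and $\theta\in[0,1)$. As $\rho$ is continuous and monotone, this forces $\rho(\theta x)=\rho(x)$ on $[0,\beta]$. Iterating gives $\rho(\beta)=\rho(0)$, contrary to Lemma 3(c).

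Consequently,

$$g(\beta):=f(\beta)-\beta f'(\beta)=\zeta(3)+\int_0^\beta\bigl(f'(x)-f'(\beta)\bigr)\,dx$$

is continuous and strictly increasing, with $g(0)=\zeta(3)$. Also $g(\beta)\ge\frac12\sqrt\beta\int_0^\beta\rho(x)x^{-1/2}\,dx\to\infty$ as $\beta\to\infty$. This proves the existence and uniqueness of $\beta^*$ in parts 2 and 3.

### Part 2

Take $a=1/n$ and $b=1$, so that $w=W$ and $c=C/n$. For $s\ge0$ and $n\ge t$,

$$n\,\mathbb P(Z_e\le t)=\int_0^1(t-sv)_+\,dv=h(t):=\begin{cases}t^2/(2s),&t<s,\\ t-s/2,&t\ge s.\end{cases}$$

Write $s=2\beta$. The inverse of $x=h(t)$ is $t=2\sqrt{\beta x}$ for $x\le\beta$, and $t=x+\beta$ for $x\ge\beta$. This substitution turns the integral in Lemma 4 into the definition of $f(\beta)$. Hence

$$\min_T\,\Bigl(W(T)+\frac sn\,C(T)\Bigr)\to f(s/2)\qquad(s\ge0).\tag{4}$$

Since $f'(\infty)=0$, Lemma 2 applies for every $\alpha>0$ and gives

$$W^*\to\sup_{\beta>0}\,\bigl(f(\beta)-2\alpha\beta\bigr).$$

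As $f'$ decreases from $1$ to $0$, the supremum is $f(0)=\zeta(3)$ if $\alpha>1/2$, and $f(\beta^*)-2\alpha\beta^*\ge\zeta(3)$ if $\alpha\le1/2$. This proves part 2.

### Part 3

Weights and costs have the same distribution, so we may exchange them in (4). With $s=0$ this gives $\min_TC(T)\to\zeta(3)$. So if $\alpha<\zeta(3)$, then w.h.p. no tree is feasible.

Let $\alpha>\zeta(3)$, and take $a=1$ and $b=1/n$, so that $w=W/n$ and $c=C$. For $s>0$, the exchanged form of (4) gives

$$L_n(s)=s\min_T\,\Bigl(C(T)+\frac{W(T)}{sn}\Bigr)\to\ell(s):=s\,f\Bigl(\frac1{2s}\Bigr).$$

The derivative $\ell'(s)=g(1/(2s))$ decreases from $\infty$ to $\zeta(3)$, and equals $\alpha$ at $s=1/(2\beta^*)$. By Lemma 2,

$$\frac{W^*}{n}\to\frac{f(\beta^*)-\alpha}{2\beta^*}.$$

This limit equals $f'(\beta^*)/2$, so it is positive. The proof of Theorem 1 is complete. ∎

## 5. Several budgets

Frieze and Tkocz remark in [7] that with more than one constraint the Goemans–Ravi theorem might be lost. Since we do not use that theorem, our proof extends directly.

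Fix $r\ge1$. Give each edge a weight $W_e$ and costs $C^1_e,\dots,C^r_e$, all independent copies of $U^\gamma$. Let $W^*$ be the minimum weight of a spanning tree with $C^i(T)\le B_i$ for all $i$. Put $m=r+1$, $q=\gamma/m$, and

$$K_m=\frac{\Gamma(d+1)^m}{\Gamma(md+1)},\qquad A=qK_m^{-q}\sum_{k\ge1}\frac{\Gamma(k+q-1)}{k^{q+1}\,k!}.$$

**Theorem 5.** *If $0<B_i\ll n$ for all $i$ and $B_1\cdots B_r\gg n^{r-\gamma}$, then*

$$W^*\approx\Bigl(\frac A{r+1}\Bigr)^{r+1}\frac{n^{r+1-\gamma}}{B_1\cdots B_r}.$$

For these distributions and budgets, this gives the spanning tree asymptotics left open in [8]. For other structures, dependence on the product of the budgets was shown up to constant factors in [6].

*Proof.* Put $b_i=B_i/n$ and $a=n^{-\gamma}/(b_1\cdots b_r)$. All these scales tend to $0$. Set $w=W/(na)$ and $c^i=C^i/B_i$. For $\mathbf s\in(0,\infty)^r$, let

$$L_n(\mathbf s)=\min_T\,\Bigl(w(T)+\sum_is_ic^i(T)\Bigr).$$

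Lemma 4 holds for $Z_e=W_e/a+\sum_is_iC^i_e/b_i$. The only change in its proof is that $\tau=t/(1+\sum_is_i)$, and for $\tau\ge1$ inequality (2) becomes

$$p_t\ge\min(1,a\tau)^d\prod_i\min(1,b_i\tau)^d\ge\min(1,ab_1\cdots b_r\tau)^d=\min(1,\tau^d/n).$$

The vector $(W_e/a,C_e^1/b_1,\dots,C_e^r/b_r)$ has density $n^{-1}d^m(u_0\cdots u_r)^{d-1}$ on a box that eventually contains any fixed bounded subset of the positive orthant. Dirichlet's integral gives $h(t)=K_mt^{md}(s_1\cdots s_r)^{-d}$. Substituting $x=h(t)$ and using (3), we get

$$L_n(\mathbf s)\to A\,(s_1\cdots s_r)^{1/m}.$$

Let $\sigma=(A/m)^m$. Every feasible tree satisfies $w(T)\ge L_n(\sigma,\dots,\sigma)-r\sigma$, and the right side tends to $m\sigma-r\sigma=\sigma$.

Conversely, let $T_s$ attain $L_n(s,\dots,s)$. Applying (1) in each coordinate gives

$$c^i(T_s)\to\frac Am\,s^{-1/m}=\Bigl(\frac\sigma s\Bigr)^{1/m},\qquad\text{and hence}\qquad w(T_s)\to\frac Am\,s^{r/m}.$$

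For each fixed $s>\sigma$, the tree $T_s$ is therefore feasible w.h.p. The limit of $w(T_s)$ tends to $\sigma$ as $s\downarrow\sigma$. Thus $W^*/(na)\to\sigma$, as claimed. ∎
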